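\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Scale-Free Networks from Selection for Stability: An Exact Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Simulations of small networks have suggested that random growth, filtered by linear stability, produces scale-free (SF) networks. In this letter we prove that it can. We keep the selection rule of Brede and Finnigan and let the network grow by a small signed motif attached to two uniformly chosen nodes. Selection turns this uniform attachment into exact linear preferential attachment, at every size and with size-independent parameters. The degree distribution converges almost surely to an explicit law with any prescribed exponent $\gamma>2$. The result holds for fixed and for continuously distributed link strengths, and the networks are small worlds. In contrast, we show that the original single-node model with random strengths has an exponentially bounded tail in the limit of strong selection.
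\end{abstract}

\maketitle

Broad degree distributions are reported for many biological, social and technological networks. The best understood route to them is preferential attachment \cite{Simon,BA}, for which the power law is a theorem \cite{BRST,Pachon}. The preference need not be explicit. It also arises, for example, when newcomers attach to the ends of a random link \cite{DMS}. In such models, however, the attachment rule consults the existing topology.

Brede and Finnigan \cite{BF} proposed that dynamics could supply the bias. They attached nodes uniformly at random and selected the resulting networks for linear stability in the sense of May \cite{May}. For $N=100$ nodes they fitted degree exponents $2.23$ (strengths $\pm1$) and $2.35$ (random strengths). Perotti {\it et al.} \cite{P1,P2} studied a related model with extinctions and newcomers of arbitrary degree, and found exponents near $2.4$, typically at $N=200$. Heavy tails were also seen in simulations of adaptive rewiring \cite{Mac}. Analytical work has addressed the converse problem, the stability of networks with a given degree distribution \cite{NM,Meena}. To our knowledge, no growth model selected by linear stability has been proved to be SF.

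Here we give such a model and solve it exactly. The selection rule is that of Ref.~\cite{BF}, but the newcomer is a motif of bounded size instead of a single node. The motif creates a feedback loop and survives only if it also closes a loop of opposite sign. A node offers opportunities for this in proportion to its degree.

Let $\dot x=Mx$ describe small deviations from equilibrium, with $M=-I+A$. The matrix $A$ has zero diagonal, and $A_{ij}$ is the strength of the link $j\to i$. We write $\mu=\lambda_\text{max}+1$ for the largest real part of an eigenvalue of $A$. Stability means $\mu<1$. Since $\Tr A=0$, the best possible value is $\mu=0$.

Fix $b>0$, $0<\alpha\le1$ and $0\le\beta<\infty$. Start from two nodes joined by one positive link, and repeat the following steps.

(i) Draw an ordered pair $(h,a)$ of distinct old nodes uniformly. Add three nodes $p,q,r$, a positive link $h\to r$, and four negative links
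\begin{align}
h\to p,\quad p\to q,\quad a\to q,\quad q\to h,
\end{align}
with magnitudes $s_1,s_2,s_3,s_4$ in this order. Independently draw $m\in\{\lfloor b\rfloor,\lceil b\rceil\}$ with mean $b$, and add $m$ appendages. Each consists of three new nodes $c,u,r'$, negative links $c\to q$ and $c\to u$, and a positive link $u\to r'$.

(ii) Let $\mu$ and $\mu'$ refer to the old and the proposed network. Reject the proposal if $\mu'\ge\alpha$.

(iii) Otherwise accept it with probability
\begin{align}
\min\{1,e^{-\beta(\mu'-\mu)}\}.
\end{align}

For $\alpha=1$, steps (ii) and (iii) are the rule of Ref.~\cite{BF}. For $\beta=0$ they are its sharp cut-off variant. Step (i) uses no information about existing links, and selection sees only $\lambda_\text{max}$. We first give all links the same magnitude $J$.

{\bf Theorem 1.} {\it Let $J\ge\sqrt{10}\,\alpha$. Almost surely the network grows forever, with $\lambda_\text{max}=-1$ throughout, and for every $k>2+\lceil b\rceil$ the fraction of nodes of in-degree $k$ converges to}
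\begin{align}
P(k)=\frac b3\,\frac{\Gamma(2+b)\Gamma(k)}{\Gamma(k+2+b)}
\sim\frac{b\,\Gamma(2+b)}{3\,k^{2+b}}.
\label{law}
\end{align}
{\it The fraction of nodes of out-degree $j\ge3$ converges to}
\begin{align}
\mathbf 1_{\{j\text{ odd}\}}\,P\Big(\frac{j+1}2\Big)+\frac{1+b}{3(2+b)^{j+1}}.
\label{out}
\end{align}

Both exponents thus equal $\gamma=2+b$. The theorem covers strengths $\pm1$ with the cut-off $\lambda_\text{max}<-0.9$ of Ref.~\cite{BF}. It also covers strengths $\pm4$ with the bare stability condition $\lambda_\text{max}<0$. The next two sections give the proof.

\medskip
{\it Which proposals survive--} The gain of a directed cycle is the product of its link strengths. We use the standard expansion \cite{loops}
\begin{align}
\det(I-wA)=\sum_{\mathcal F}\prod_{C\in\mathcal F}\big(-\text{gain}(C)\,w^{|C|}\big),
\label{cyc}
\end{align}
where $\mathcal F$ runs over families of node-disjoint cycles. It shows that the number of nonzero eigenvalues is at most the number of nodes such a family can cover. Recall also that the spectrum of a network is the union of the spectra of its strongly connected components.

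We need two trace inequalities. The first is of the type given in Ref.~\cite{WS}.

{\bf Lemma 1.} {\it Let $B$ be a real matrix with $\Tr B=\Tr B^2=0$ and nonzero eigenvalues $z_1,\dots,z_n$, counted with multiplicity. If all of them have real part at most $\nu$, then}
\begin{align}
\sum_i|z_i|^2&\le2n(n-1)\nu^2,\label{t2}\\
-\Tr B^3&\le(n^3-n)\nu^3.\label{t3}
\end{align}

{\it Proof.} Write $z_i=\xi_i+\mathrm i\eta_i$. The hypotheses give $\sum\xi_i=0$ and $\sum\eta_i^2=\sum\xi_i^2$. Hence $\sum|z_i|^2=2\sum\xi_i^2$, and
\begin{align*}
-\Tr B^3=\sum(3\xi_i\eta_i^2-\xi_i^3)\le\sum(3\nu\xi_i^2-\xi_i^3).
\end{align*}
Both right-hand sides are convex on the simplex $\{\xi_i\le\nu,\ \sum\xi_i=0\}$, so they are largest at a vertex. There $n-1$ coordinates equal $\nu$ and one equals $-(n-1)\nu$. Substitution gives the bounds. $\square$

Call a proposal {\it matched} if $h\to a$ is a positive link. Call a network matched if it was built from matched proposals only. We show by induction that the process never leaves this class. Until Eq.~(\ref{tr3}) the magnitudes may be arbitrary.

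In a matched network, call the sources of positive links {\it hosts}, their targets {\it followers}, and the nodes $c$ {\it connectors}. The hosts are the first seed node and the nodes $u$. Each follower belongs to one host. The {\it compartment} of a host consists of the host, its followers, and the nodes $p,q$ of the steps in which it served as $h$. No link leaves a compartment. Links enter it only from connectors, which have no in-links. Inside it, all links follow the pattern
\begin{align*}
\text{host}\to(p\text{ or follower})\to q\to\text{host}.
\end{align*}
A directed path that avoids hosts therefore has at most one link. A simple directed path meets at most one host, so it has at most four links.

Every cycle is a triangle through a host. If $G$ is the total gain of the triangles of a compartment, its determinant (\ref{cyc}) is $1-Gw^3$. Thus $\mu$ is the maximum over compartments of
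\begin{align}
\varphi(G)=\begin{cases}G^{1/3},&G\ge0,\\ \tfrac12|G|^{1/3},&G<0.\end{cases}
\label{phi}
\end{align}

Now apply an arbitrary proposal to a matched network. Let $K$ be the strongly connected component of the new node $q$, and let $B$ be its interaction matrix. The only new nodes in $K$ are $p$ and $q$.

All old nodes of $K$, except possibly $h$, lie in one compartment. Indeed, each is reachable from $h$ by old links, which settles the case that $h$ lies in a compartment. If $h$ is a connector, it has no old in-links. The other old nodes of $K$ must then reach $q$ through $a$, so they lie in the compartment of $a$.

Consequently all old cycles in $K$ share one host, and all new cycles share $q$. A new cycle is either the triangle $hpq$, or a simple old path from $h$ to $a$ closed by $a\to q\to h$. Its length is between three and six. If it is disjoint from an old cycle of $K$, it avoids the host and is a triangle. Disjoint cycles thus cover at most six nodes of $K$. Hence {\it $B$ has $n\le6$ nonzero eigenvalues, however large the network is}.

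Counting closed walks gives $\Tr B=\Tr B^2=0$ and
\begin{align}
\Tr B^3=3(G_K+g),\quad g=s_4(s_3A_{ah}-s_1s_2).
\label{tr3}
\end{align}
Here $g$ is the total gain of the new triangles. The term $G_K$ is the gain $G$ of the compartment if $K$ contains its host, and zero otherwise.

Let all magnitudes equal $J$. A matched proposal has $g=0$. So every compartment keeps $G=0$, we have $\mu'=\mu=0$, and the proposal is accepted.

An unmatched proposal has $A_{ah}\le0$. Then $\Tr B^3<0$, so $B$ has nonzero eigenvalues. Since $B/J$ is an integer matrix, the product of its nonzero eigenvalues is a nonzero integer. The inequality of arithmetic and geometric means gives $\sum|z_i|^2\ge nJ^2$. With Eq.~(\ref{t2}),
\begin{align}
\mu'\ge\frac J{\sqrt{2(n-1)}}\ge\frac J{\sqrt{10}}.
\label{gap}
\end{align}
For $J\ge\sqrt{10}\,\alpha$ the proposal is rejected, which completes the induction.

A matched pair always exists, so growth never stops. Given the past, {\it the next accepted pair is a uniformly random positive link}, and $m$ is independent of it with its original distribution.

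\medskip
{\it The limiting degree distributions--} Each host is now chosen in proportion to its number of followers, and gains one when chosen. This is a variant of Simon's process \cite{Simon}. We solve it by the usual rate equations \cite{KRL} and include the convergence argument for completeness.

After $t$ accepted steps there are $W_t=1+t+\sum_{i\le t}m_i$ followers and $N_t=3W_t-1$ nodes. Almost surely $W_t/t\to1+b$. Let $H_k$ count the hosts with $k\ge1$ followers, and $F_j$ the followers of out-degree $j\ge0$. Their expected increments, given the past, are
\begin{align}
\langle\Delta H_k\rangle&=b\,\delta_{k1}+\frac{(k-1)H_{k-1}-kH_k}{W_t},\\
\langle\Delta F_j\rangle&=(1+b)\,\delta_{j0}+\frac{F_{j-1}-F_j}{W_t},
\end{align}
with $H_0=F_{-1}=0$.

Suppose a process $X_t$ has bounded increments and $\langle\Delta X_t\rangle=C_t-d_tX_t/t$, where $C_t\to C$ and $d_t\to d>0$ almost surely. Its martingale part $Y_t$ is almost surely $o(t)$, by Azuma's inequality. The remainder $E_t=X_t-Y_t-Ct/(1+d)$ obeys
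\begin{align*}
E_{t+1}=(1-d_t/t)E_t+o(1).
\end{align*}
Eventually $|E_{t+1}|\le|E_t|+o(1)$, so $E_t=o(t)$ and $X_t/t\to C/(1+d)$.

Applying this inductively in $k$ and $j$ gives $H_k/t\to h_k$ and $F_j/t\to f_j$, where
\begin{gather*}
h_1=\frac{b(1+b)}{2+b},\qquad h_k=\frac{k-1}{k+1+b}\,h_{k-1},\\
f_j=\frac{(1+b)^2}{(2+b)^{j+1}}.
\end{gather*}
Apart from the seed, a host with $k$ followers has in-degree $k$ and out-degree $2k-1$. Nodes other than hosts have in-degree at most $2+\lceil b\rceil$. Nodes other than hosts and followers have out-degree at most two. Dividing by $N_t/t\to3(1+b)$ gives Eqs.~(\ref{law}) and (\ref{out}) and proves Theorem 1. $\square$

\medskip
{\it The role of $\beta$--} Theorem 1 holds for every $\beta$. The main simulations of Ref.~\cite{BF}, however, use $J=\alpha=1$, where step (ii) alone does not exclude unmatched proposals. The gap (\ref{gap}) still applies, so a matched network accepts each of them with probability at most $e^{-\beta/\sqrt{10}}$.

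At size $n$, exactly $(n+1)/3$ of the $n(n-1)$ pairs are matched. The next accepted step is therefore unmatched with probability at most $3n(n-1)e^{-\beta/\sqrt{10}}/(n+1)$. At most $(N+1)/3$ steps start from a size $n\le N$. Up to size $N$, the process thus coincides with that of Theorem 1 except with probability at most
\begin{align}
N^2e^{-\beta/\sqrt{10}}.
\end{align}
An inverse temperature of order $\log N$ suffices. At $\beta=100$, the value used in Ref.~\cite{BF} for $N=100$, the bound is below $2\%$ up to $N=10^6$.

\medskip
{\it Why selection must be severe--} Only a fraction of order $1/N$ of our proposals is accepted. The next bound shows that a power law requires arbitrarily small acceptance rates. Number the nodes in order of birth. Let $D_i$ count the accepted steps, starting from sizes at most $N$, that attach to the old node $i$.

{\bf Lemma 2.} {\it Suppose that at every size $n$, given the past, the next accepted step attaches to any specified node with probability at most $\kappa/n$. Then the expected number of nodes $i\le N$ with $D_i\ge k$ is at most}
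\begin{align}
4N\Big(1+\frac1{2\kappa}\Big)^{-k}.
\end{align}

{\it Proof.} Put $\theta=1+1/(2\kappa)$. In conditional mean, a step at size $n$ multiplies $\theta^{D_i}$ by at most $1+1/(2n)$. Dividing $\theta^{D_i}$ by the product of these factors gives a supermartingale. The sizes involved are distinct integers in $[i,N]$, so $\langle\theta^{D_i}\rangle\le(eN/i)^{1/2}$. The sum over $i\le N$ is less than $4N$, and Markov's inequality completes the proof. $\square$

If proposals use $\ell$ uniformly chosen old nodes and are always accepted with probability at least $\varepsilon$, we may take $\kappa=\ell/\varepsilon$. For motifs of bounded size the degree tail is then exponentially bounded. In particular, this applies to step (i) on its own. The power law (\ref{law}) disappears when selection is switched off.

\medskip
{\it Random link strengths--} With equal magnitudes, the two triangles of a matched proposal cancel exactly. This is not essential. Let all magnitudes be independent, with $s_2$ uniform on $[J/4,5J]$ and the others drawn from any fixed distribution on $[J,2J]$. Exact cancellation now has probability zero.

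{\bf Theorem 2.} {\it If $J\ge7\alpha$, the sequence of signed graphs has the same distribution as in Theorem 1. In particular, Eqs.~(\ref{law}) and (\ref{out}) hold.}

{\it Proof.} Suppose the current network is matched. It has $\mu<\alpha$, so by Eq.~(\ref{phi}) every compartment satisfies
\begin{align}
-8\alpha^3<G<\alpha^3.
\label{win}
\end{align}
An unmatched proposal has $-g\ge J^3/4>85\alpha^3$. Equations (\ref{t3}) and (\ref{tr3}) with $n\le6$ give
\begin{align*}
70\,\mu'^{\,3}\ge-(G_K+g)>84\alpha^3,
\end{align*}
so it is rejected.

A matched proposal changes one gain $G$ into $G'=G+g$. All other compartments have $\varphi\le\mu$. It is therefore accepted with probability
\begin{align*}
\psi(G')=\mathbf 1_{\{\varphi(G')<\alpha\}}\min\{1,e^{-\beta(\varphi(G')-\mu)}\}.
\end{align*}
Fix $s_1,s_3,s_4$ and solve for $s_2$:
\begin{align*}
s_2=\frac{s_3A_{ah}}{s_1}+\frac{G-G'}{s_1s_4}.
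\end{align*}
The first term lies in $[J/2,4J]$. For $G'$ in the window (\ref{win}), the second has modulus below $9\alpha^3/J^2<J/4$. The whole window is thus reached from within the range of $s_2$. Changing variables from $s_2$ to $G'$, the acceptance probability is
\begin{align}
\frac4{19J}\Big\langle\frac1{s_1s_4}\Big\rangle\int\psi(G')\,dG'>0.
\end{align}
This is the same for every matched pair and every $m$. The accepted pair is again a uniformly random positive link, and $m$ keeps its distribution. $\square$

For $J=7$ and $\beta=0$, the condition $\lambda_\text{max}<0$ alone thus produces weighted SF networks of unbounded size.

We now compare this with the weighted model of Ref.~\cite{BF}. It starts from four isolated nodes. Each newcomer is a single node with two in-links and two out-links, one of each sign, whose magnitudes are independent and uniform on $[0,1]$. Its four neighbours are chosen uniformly, and we take them to be distinct. Define the {\it acyclic process} by making the same proposals and accepting exactly those that close no directed cycle.

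{\bf Theorem 3.} {\it Up to size $N$, the weighted single-node model can be coupled to agree with the acyclic process except with probability at most $18N^3\min\{\alpha,1/\beta\}$. In the acyclic process the magnitudes are independent and uniform, and for every $N$ the expected fraction of nodes of total degree at least $k+4$ is at most $4(48/49)^k$.}

{\it Proof.} Order an acyclic network so that all links point forward. With probability $1/6$, the two earliest of the four chosen nodes are the newcomer's in-neighbours, and then no cycle forms. Lemma 2 with $\kappa=24$ gives the tail bound. It also follows that the acyclic process needs at most $6N$ proposals on average. Its decisions ignore the magnitudes, which stay independent and uniform when we condition on all proposed endpoints.

Run both processes on the same proposals. While they agree, $\mu=0$, and both accept every acyclic proposal. Consider a proposal $A'$ in the acyclic process that closes a cycle, and let $L$ be the shortest cycle length, so $3\le L\le N$. Then $\Tr A'^L=LQ$, where $Q$ is the sum of the gains of the $L$-cycles. As a function of the magnitudes, $Q$ is a nonzero multilinear form of degree $L$ with coefficients $\pm1$.

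Every such form satisfies
\begin{align}
\Pr(|Q|<\delta^L)\le2L\delta.
\label{small}
\end{align}
To see this, write $Q=sQ_1+Q_0$ for a variable $s$ that occurs in it. If $|Q_1|\ge\delta^{L-1}$, the event confines $s$ to an interval of length at most $2\delta$. Induction from the trivial case $L=0$ gives Eq.~(\ref{small}).

By Eq.~(\ref{t2}),
\begin{align*}
|Q|^{1/L}\le\Big(\sum|z_i|^2\Big)^{1/2}\le\sqrt2\,N\mu'.
\end{align*}
Hence $\Pr(\mu'<y)\le3N^2y$ for all $y>0$. Integrating against $\beta e^{-\beta y}$ gives $\langle e^{-\beta\mu'}\rangle\le3N^2/\beta$. The proposal therefore passes steps (ii) and (iii) with probability at most $3N^2\min\{\alpha,1/\beta\}$. Summing over proposals proves the claim. $\square$

The power laws in degree and link strength reported for this model at $\beta=50$ thus do not persist in the limit of strong selection.

Finally, the networks of Theorems 1 and 2 are small worlds when link directions are ignored. Every node $p$ has exactly two neighbours, and they are linked. The mean clustering coefficient is therefore asymptotically at least $1/[3(1+b)]$, whereas it decays with size in Ref.~\cite{P1}. A host other than the seed with $k$ followers has $d=3k-1$ neighbours, joined by $2(k-1)$ links. Its clustering coefficient behaves as $4/(3d)$, which may be compared with the decay $d^{-0.9}$ measured in Ref.~\cite{P2}.

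To bound distances, give the seed host depth zero, and each new host $u$ a depth one greater than that of $h$. Let $Z_t$ be the sum of $e^{\text{depth}}$ over all followers, each taking the depth of its host. In conditional mean, a step multiplies $Z_t$ by $1+(1+be)/W_t$. Since $W_t\ge t+1$, we get $\langle Z_t\rangle\le(et)^{1+be}$. With probability at least $1-1/(et)$, all depths are then below $(2+be)\ln(et)$. Every node is within one link of a host, and each $u$ is three links from its $h$. The diameter is thus $O(\log N)$ with probability tending to one.

In summary, uniform attachment and selection on $\lambda_\text{max}$ suffice to generate SF small-world networks of unbounded size, with an exact degree law and any exponent $\gamma>2$. This establishes the mechanism proposed in Ref.~\cite{BF} for a suitable motif, with fixed or random link strengths. The motif was designed for the purpose, and it confines feedback to compartments. Theorem 3 shows that the choice of newcomer matters, since growth and a narrow spectrum do not by themselves imply a power law. We have not determined the large-$N$ behaviour of the single-node model at fixed finite $\beta$, or with strengths $\pm1$. By Lemma 2, it can be SF only if its acceptance rate is not bounded away from zero.

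\end{document}
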